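# The Marked Length Spectrum Versus the Laplace Spectrum on Functions on Riemannian Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet conjectured in 1995 that Riemannian nilmanifolds with the same marked length spectrum are isospectral on functions, and proved this for a class of three-step nilmanifolds. We show that the conjecture is false in every step greater than two. The marked length spectrum does not even determine the scalar curvature. We also show that none of the four hypotheses of Gornet's theorem can be omitted, so the conjecture fails for locally isometric nilmanifolds as well. In the positive direction, we extend her theorem to all simply connected nilpotent Lie groups, with the center replaced by a canonical set of singular elements.

## Section 1: Introduction

Two closed Riemannian manifolds are *isospectral* if their Laplace operators on functions have the same eigenvalues with the same multiplicities. Isospectrality *on $p$-forms* is defined in the same way with the Hodge Laplacian.

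To each free homotopy class of loops, attach the set of lengths of all smoothly closed geodesics in that class. Two manifolds have the same *marked length spectrum* if some isomorphism of their fundamental groups preserves these sets.

A *Riemannian nilmanifold* $(\Gamma\backslash G,g)$ consists of a simply connected nilpotent Lie group $G$, a lattice (a cocompact, discrete subgroup) $\Gamma$, and a left invariant metric $g$. This paper decides whether its marked length spectrum determines its Laplace spectrum.

Eberlein [E] proved that it does for two-step nilmanifolds, on functions and on forms. There every marking is an isometry composed with a $\Gamma$-almost inner automorphism, as in the isospectral deformations of Gordon and Wilson [GW]. (See [GM] for later work on the two-step length spectrum.) Gornet [Gt1], [Gt2] showed that the statement on one-forms fails in step three. For functions she proved the following. Here $G$ is *strictly nonsingular* if $[X,\mathfrak g]$ contains the center of the Lie algebra $\mathfrak g$ for every noncentral $X$.

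**Theorem (Gornet [Gt1, Main Theorem 3.2.2]).** *Two nilmanifolds $(\Gamma_1\backslash G,g_1)$ and $(\Gamma_2\backslash G,g_2)$ with the same marked length spectrum are isospectral, provided that*

- (H1) $g_1=g_2$;
- (H2) *$G$ is strictly nonsingular;*
- (H3) *$\Gamma_1$ and $\Gamma_2$ have the same intersection with the center $Z(G)$;*
- (H4) *$G$ is three-step nilpotent.*

She conjectured in [Gt1] that the conclusion holds for all Riemannian nilmanifolds. To our knowledge the conjecture has remained open. We disprove it.

**Main Theorem 3.2.1.** *There is a strictly nonsingular three-step nilpotent Lie group $G$ with left invariant metrics $g_+$ and $g_-$ such that, for every lattice $\Gamma$, the nilmanifolds $(\Gamma\backslash G,g_\pm)$ have the same marked length spectrum and are not isospectral. One may take $\dim G=15$. In dimension $23$, one may arrange that they have different scalar curvatures and are not isospectral on $p$-forms for any $p$. Both groups admit lattices.*

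Taking products gives arbitrarily large families in every step greater than two. With Eberlein's theorem, this shows that the conjecture holds precisely in steps one and two.

Gornet's theorem nevertheless has an extension to all nilpotent groups. Let
$$S(G)=\{\exp X:\ [\mathfrak g,[\mathfrak g,\mathfrak g]]\not\subset[X,\mathfrak g]\}.$$

**Theorem 4.1.** *Let $G$ be any simply connected nilpotent Lie group. If $(\Gamma_1\backslash G,g)$ and $(\Gamma_2\backslash G,g)$ have the same marked length spectrum and $\Gamma_1\cap S(G)=\Gamma_2\cap S(G)$, then they are isospectral.*

Under (H2) and (H4) we have $S(G)=Z(G)$, and this is Gornet's theorem. We also show that (H3) is redundant in her theorem when the center is one-dimensional. In general, however, no hypothesis can simply be deleted.

**Theorem 5.1.** *Gornet's theorem becomes false if any one of (H1)–(H4) is omitted. Without (H4), it fails in every step greater than three.*

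**Table I: Nonisospectral Pairs with the Same Marked Length Spectrum**

| Example | Step | $\dim Z(G)$ | (H1) | (H2) | (H3) | (H4) |
|---|---|---|---|---|---|---|
| I (dim 23), II (dim 15) | 3 | 1 | No | Yes | Yes | Yes |
| III | 3 | 2 | Yes | No | Yes | Yes |
| IV | 3 | 2 | Yes | Yes | No | Yes |
| V | any $r\ge4$ | 1 | Yes | Yes | Yes | No |

The examples share one mechanism. Suppose that a Lie algebra contains many copies of each of two blocks. Up to symmetry, a geodesic involves only boundedly many copies, so its length cannot record how many there are. The heat kernel does record this. We tilt the metric in two opposite ways, and the effect is to exchange the two numbers of copies.

Metrics tilted toward the center, and the reduction of noncentral classes to a quotient group, come from [Gt1] and [Gt2]. Comparing heat traces one conjugacy class at a time follows DeTurck and Gordon [DG].

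Section 2 fixes notation. The Main Theorem is proved in Section 3, Theorem 4.1 in Section 4, and Theorem 5.1 in Section 5. We do not determine the least dimension of a counterexample, nor whether counterexamples occur in continuous families.

## Section 2: Background and Notation

### §2.1 Definitions

Throughout, $G$ is a simply connected nilpotent Lie group and all metrics are left invariant. We put $\mathfrak g^{(1)}=[\mathfrak g,\mathfrak g]$ and $\mathfrak g^{(j+1)}=[\mathfrak g,\mathfrak g^{(j)}]$. A homomorphism and its differential are denoted by the same letter. If $\mathfrak a$ is an ideal and $A=\exp\mathfrak a$, the *quotient metric* $\bar g$ is the one that makes $G\to\bar G=G/A$ a Riemannian submersion.

**2.1.1 Definition.** For $x\in G$, let $\operatorname{Per}_g(x)$ be the set of speeds of the geodesics $\sigma$ of $(G,g)$, possibly constant, such that
$$x\sigma(s)=\sigma(s+1)\qquad\text{for all }s\in\mathbf R.$$
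We say that $x$ *translates* $\sigma$, and call these speeds the *periods* of $x$. Two metrics on $G$ are *isoperiodic* if they give the same periods to every $x\in G$.

For $\gamma$ in a lattice $\Gamma$, the positive periods of $\gamma$ are the lengths of the closed geodesics of $\Gamma\backslash G$ in the class of $\gamma$. Thus isoperiodic metrics have the same marked length spectrum on every $\Gamma\backslash G$, marked by the identity. This includes the trivial class, which can contain closed geodesics in higher step [W].

Periods are unchanged by conjugation, by inversion, and by isometric isomorphisms. In a Riemannian product,
$$\operatorname{Per}(x,y)=\{\sqrt{\lambda^2+\mu^2}:\lambda\in\operatorname{Per}(x),\ \mu\in\operatorname{Per}(y)\}.\tag{2.1.2}$$

### §2.2 Nilmanifolds

We use the following facts from [CG]. Orbits of a connected group of unipotent linear maps are closed. Isomorphisms of lattices extend to the ambient groups. A basis of $\mathfrak g$ with rational structure constants defines a group $G_{\mathbf Q}$ of rational points. A finitely generated subgroup of $G_{\mathbf Q}$ whose logarithms span $\mathfrak g$ is a lattice, and it contains a power of each element of $G_{\mathbf Q}$. Every lattice arises in this way.

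**2.2.1 Remark.** Let $L\subset G_{\mathbf Q}$ be a lattice of $Z(G)$, and let $\Lambda$ be the integer span of a rational basis of a complement of the center. By the Campbell–Baker–Hausdorff formula, $\exp(\log L+m\Lambda)$ is a lattice for all sufficiently divisible $m$. It meets $Z(G)$ in $L$.

For an orthonormal basis $\{e_a\}$ and central vectors $\zeta,\zeta'$, the standard curvature formulas [B, Chapter 7] give
$$\operatorname{scal}=-\frac12\sum_{a<b}|[e_a,e_b]|^2,\qquad
\operatorname{Ric}(\zeta,\zeta')=\frac12\sum_{a<b}\langle[e_a,e_b],\zeta\rangle\langle[e_a,e_b],\zeta'\rangle.\tag{2.2.2}$$

Fix a Haar measure, and let $h_t(x^{-1}y)$ be the heat kernel of $(G,g)$ with respect to it. Then $h_t(x)=h_t(x^{-1})>0$. The heat trace of $(\Gamma\backslash G,g)$ is
$$\theta(\Gamma,g)=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}h_t(x^{-1}\gamma x)\,dx.\tag{2.2.3}$$
It is analytic in $t>0$, and two nilmanifolds are isospectral exactly when their heat traces agree.

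For a conjugation invariant set $C\subset G$, let $\theta^C(\Gamma,g)$ be the same expression summed over $\Gamma\cap C$. It is independent of the normalization of Haar measure. The Laplacian $-\sum e_a^2$ projects to the Laplacian of a quotient metric, so for compatible Haar measures the heat kernel of $G/A$ is
$$\bar h_t(\bar x)=\int_Ah_t(xa)\,da.\tag{2.2.4}$$

Finally, the spectrum of a closed $n$-manifold determines the heat invariants (see [Gi])
$$\operatorname{vol},\qquad\int\operatorname{scal},\qquad\int\left(5\operatorname{scal}^2-2|\operatorname{Ric}|^2+2|R|^2\right).\tag{2.2.5}$$
Its spectrum on $p$-forms determines $\big(n(n-1)-6p(n-p)\big)\int\operatorname{scal}$.

## Section 3: The Marked Length Spectrum vs. the Laplace Spectrum on Functions

### §3.1 Preliminaries

The first lemma is [Gt1, Theorem 3.2.4] for an arbitrary ideal. The orthogonality relation in its proof is due to Eberlein in step two, Gornet in step three, and Schueth in general; see [Gt1, §3.1].

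**3.1.1 Lemma.** *Let $x=\exp X$, and let $\mathfrak a$ be an ideal contained in $[X,\mathfrak g]$. Then every element of $xA$ is conjugate to $x$, and $\operatorname{Per}_g(x)=\operatorname{Per}_{\bar g}(\bar x)$.*

*Proof.* The group $\{y:\operatorname{Ad}(y)X\in X+\mathfrak a\}$ acts on $X+\mathfrak a$. The orbit of $X$ under its identity component has tangent space $\mathfrak a$, so it is open. It is also closed. This proves the first claim.

Suppose that $x$ translates $\sigma$. The right invariant field $\xi^R$ of $\xi\in\mathfrak g$ is a Killing field, so $J(\xi)=\langle\dot\sigma,\xi^R\rangle$ is constant along $\sigma$. Comparing $s=0$ with $s=1$ gives $J(\operatorname{Ad}(x)\xi)=J(\xi)$. The image of $\operatorname{Ad}(x)-1$ is $[X,\mathfrak g]$, so $J$ vanishes on $\mathfrak a$. Thus $\sigma$ is horizontal. It projects to a geodesic of the same speed that is translated by $\bar x$.

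Conversely, suppose that $\bar x$ translates $\bar\sigma$, and let $\sigma$ be a horizontal lift. Then $x'=\sigma(1)\sigma(0)^{-1}$ lies in $xA$. It translates $\sigma$ by uniqueness of horizontal lifts, and it is conjugate to $x$. ∎

In particular, if $G$ is strictly nonsingular, two metrics with the same quotient metric on $G/Z(G)$ give the same periods to all noncentral elements. We recognize such groups by the following criterion (compare [Gt2, Section 3]).

**3.1.2 Lemma.** *Let $W$ be central and let $\mu\in\mathfrak g^*$ satisfy $\mu(W)=1$. If the form $\mu([\cdot,\cdot])$ has kernel $\mathbf RW$, then $\mathfrak g$ is strictly nonsingular with center $\mathbf RW$.*

*Proof.* The coadjoint orbit of $\mu$ is open and closed in the hyperplane $\{\nu:\nu(W)=1\}$. So $\nu([\cdot,\cdot])$ has kernel $\mathbf RW$ for every such $\nu$. If $W\notin[X,\mathfrak g]$, some such $\nu$ annihilates $[X,\mathfrak g]$, and hence $X\in\mathbf RW$. ∎

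**3.1.3 Definition.** A *block family of size $d$* is a family of nilpotent Lie algebras with inner products and orthogonal decompositions
$$\mathfrak g_{k,l}=\mathfrak g_0\oplus U_+^{\,k}\oplus U_-^{\,l},\qquad\dim U_\pm=d,$$
with the following properties. The subalgebra $\mathfrak g_0$, its inner product, and the Euclidean spaces $U_\pm$ do not depend on $k,l$. Distinct copies of $U_\pm$ commute. Each copy $U$ satisfies $[\mathfrak g_0,U]\subset U$ and $[U,U]\subset\mathfrak g_0$, and these brackets depend only on the sign of the copy.

Write $U_+^k=U_+\otimes\mathbf R^k$, so that $[u\otimes a,v\otimes b]=\langle a,b\rangle[u,v]$, and similarly for $U_-^l$. Then $O(k)\times O(l)$ acts by isometric automorphisms that fix $\mathfrak g_0$ pointwise.

**3.1.4 Lemma.** *In a block family of size $d$, the periods of $x\in\exp\mathfrak g_0$ are the same in all $G_{k,l}$ with $k,l\ge2d$. If $x$ is central in these groups, $k,l\ge d$ suffices. If the $U_\pm$ are Hermitian spaces and the natural action of $U(k)\times U(l)$ is by automorphisms, then $d$ may be replaced by their complex dimension.*

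*Proof.* For $m\le k,l$, the subgroup $G_{m,m}$ is the fixed set of the isometry that acts by $-1$ on the remaining copies. It is therefore totally geodesic, and every period of $x$ in $G_{m,m}$ is a period in $G_{k,l}$.

Conversely, suppose that $x$ translates $\sigma$ in $G_{k,l}$. The geodesic $\sigma$ is determined by two vectors of $\mathfrak g_{k,l}$, namely $\log\sigma(0)$ and the left translate of $\dot\sigma(0)$ to the identity. With respect to bases of $U_\pm$, their block components consist of $2d$ vectors of $\mathbf R^k$ and $2d$ vectors of $\mathbf R^l$. Some $\kappa\in O(k)\times O(l)$ therefore moves both into $\mathfrak g_{2d,2d}$. The geodesic $\kappa\sigma$ lies in $G_{2d,2d}$, has the same speed, and is translated by $\kappa(x)=x$.

If $x$ is central, we may first left translate $\sigma$ so that $\sigma(0)=e$. Only one vector then has to be moved. The unitary case is identical. ∎

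### §3.2 Main Theorem

**3.2.1 Main Theorem.** *There are strictly nonsingular three-step groups $G$ of dimensions $23$ and $15$ that admit lattices and carry isoperiodic metrics $g_\pm$ such that $(\Gamma\backslash G,g_+)$ and $(\Gamma\backslash G,g_-)$ are not isospectral for any lattice $\Gamma$. In dimension $23$, they have different scalar curvatures and are not isospectral on $p$-forms for any $p$.*

The proof consists of Examples I and II. In all examples, unlisted brackets of basis vectors are zero, $\tau=\pm1$, and $g_\pm$ means $g_{\pm1}$. The structure constants are rational, so lattices exist.

### Example I

For $c=(c_1,\dots,c_m)\in\mathbf Z^m$, let $\mathfrak g(c)$ have basis $X,Z,W$ and $P_j,Q_j,P_j',Q_j'$ for $1\le j\le m$, with
$$\begin{gathered}[X,P_j]=P_j',\qquad[X,Q_j]=Q_j',\qquad[X,Z]=2W,\\
[P_j,Q_j]=Z+c_jW,\qquad[P_j',Q_j]=[P_j,Q_j']=W.\end{gathered}\tag{3.2.2}$$
Nonzero double brackets occur only for the triples $X,P_j,Q_j$. For these the Jacobi identity reads
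$$[X,[P_j,Q_j]]=2W=[P_j',Q_j]+[P_j,Q_j'].$$
So $\mathfrak g(c)$ is a three-step nilpotent Lie algebra. The $W$-coordinate of the bracket is nondegenerate modulo $W$. By (3.1.2), $\mathfrak g(c)$ is strictly nonsingular with center $\mathbf RW$.

Let $g_\tau$ be the metric with orthonormal basis
$$X,\quad Z-\tau W,\quad W,\quad P_j,\ Q_j,\ P_j',\ Q_j'.$$
Write $\mathfrak g_{k,l}$ for $\mathfrak g(c)$ when $c$ has $k$ entries $1$ and $l$ entries $-1$. Example I is the $23$-dimensional group $G_{2,3}$.

**3.2.3 Proposition.** *The metrics $g_\pm$ on $G_{2,3}$ are isoperiodic.*

*Proof.* They have the same quotient metric modulo $W$. By (3.1.1), it suffices to consider a central element $z$.

For fixed $\tau$, the algebras $(\mathfrak g_{k,l},g_\tau)$ form a block family with $\mathfrak g_0=\operatorname{span}\{X,Z,W\}$. Make each block a Hermitian space of dimension two by setting $iP_j=Q_j$ and $iP_j'=Q_j'$. For $u,v$ in the span of the $P_j,Q_j$ with $c_j=\pm1$ (one fixed sign), the brackets are
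$$[X,u]=u',\qquad[u,v]=\langle iu,v\rangle(Z\pm W),\qquad[u',v]=\langle iu,v\rangle W.$$
Hence $U(k)\times U(l)$ acts by automorphisms. By (3.1.4), $z$ has the same periods in $(G_{2,3},g_\tau)$ as in $(G_{3,2},g_\tau)$.

Let $\iota$ change the signs of $X,W,P_j',Q_j'$ and fix $Z,P_j,Q_j$. By (3.2.2), it is an isomorphism $\mathfrak g(c)\to\mathfrak g(-c)$. It sends $Z-\tau W$ to $Z+\tau W$. After renumbering the blocks, it is thus an isometric isomorphism $(G_{2,3},g_+)\to(G_{3,2},g_-)$ that sends $z$ to $z^{-1}$. Therefore
$$\operatorname{Per}_{G_{2,3},\,g_+}(z)=\operatorname{Per}_{G_{3,2},\,g_-}(z^{-1})=\operatorname{Per}_{G_{3,2},\,g_-}(z)=\operatorname{Per}_{G_{2,3},\,g_-}(z).\qquad∎$$

**3.2.4 Proposition.** *For every lattice $\Gamma$ and every $0\le p\le23$, the nilmanifolds $(\Gamma\backslash G_{2,3},g_\pm)$ have different spectra on $p$-forms.*

*Proof.* The two metrics have the same volume form. Since $[P_j,Q_j]=(Z-\tau W)+(c_j+\tau)W$, formula (2.2.2) gives
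$$-2\operatorname{scal}(g_\tau)=4+\sum_{j=1}^5\big(5+(c_j+\tau)^2\big).$$
Thus $\operatorname{scal}(g_+)=-37/2$ and $\operatorname{scal}(g_-)=-41/2$. The number $23\cdot22-6p(23-p)$ is not divisible by $3$, so it is nonzero. Hence every $p$-form spectrum detects the difference. ∎

### Example II

Let $\epsilon_1,\dots,\epsilon_m$ be signs, $k$ positive and $l$ negative. Let $\mathfrak n_{k,l}$ have basis $X,Y,V,Z,W,P_j,P_j'$, with
$$\begin{gathered}[X,Y]=Z,\qquad[X,Z]=[Y,V]=W,\\
[X,P_j]=\epsilon_jP_j',\qquad[V,P_j]=P_j',\qquad[P_j,P_j']=W.\end{gathered}$$
Every double bracket of three distinct basis vectors vanishes, so the Jacobi identity holds. The algebra is three-step, and it is strictly nonsingular by (3.1.2). The first five vectors span the algebra of [Gt1, Example II].

Let $g_\tau$ make this basis orthonormal after $Z$ is replaced by $Z-\tau W$. Example II is the $15$-dimensional group $N_{2,3}$.

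**3.2.5 Proposition.** *The metrics $g_\pm$ on $N_{2,3}$ are isoperiodic, and they are not isospectral on any $\Gamma\backslash N_{2,3}$.*

*Proof.* For fixed $\tau$ we have a block family of size two. Changing the signs of $X$ and $Z$ gives an isometric isomorphism $(N_{2,3},g_+)\to(N_{3,2},g_-)$ that fixes the center. By (3.1.4), the central periods of $g_\pm$ agree. The other periods agree by (3.1.1).

The volume forms and scalar curvatures of $g_\pm$ are equal. By (2.2.5), it suffices to show that $K=|R|^2-|\operatorname{Ric}|^2$ differs.

By the Koszul formula, $K$ is a universal homogeneous quartic polynomial in the structure constants of an orthonormal basis. It is invariant under sign changes of basis vectors, so each index occurs an even number of times in each monomial. Our nonzero constants have index sets
$$XYW,\quad XYZ,\quad XZW,\quad YVW,\quad XP_jP_j',\quad VP_jP_j',\quad P_jP_j'W,$$
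where $Z$ stands for $Z-\tau W$. The first constant equals $\tau$, and the others do not involve $\tau$.

Consider a monomial odd in $\tau$. Its four factors are distinct, since a repeated factor would force the other two to coincide. One factor is $XYW$. The index $Y$ must occur again, in $XYZ$ or in $YVW$. The first choice forces $XZW$, and then no fourth factor gives the right parities. The second choice forces $VP_jP_j'$ and $XP_jP_j'$. Hence the part of $K$ odd in $\tau$ is
$$\kappa\,\tau\sum_j\epsilon_j=-\kappa\tau,$$
where $\kappa$ is a universal coefficient.

To see that $\kappa\ne0$, consider the two algebras with orthonormal basis $X,V,Y,W,P,P'$ and
$$[X,Y]=[V,Y]=W,\qquad[X,P]=P',\qquad[V,P]=\pm P'.$$
Their values of $K$ differ by $2|\kappa|$.

With the minus sign, we have the Riemannian product of two Heisenberg algebras with structure constant $\sqrt2$. With the plus sign, $X-V$ spans a flat factor, and the two Heisenberg algebras share the unit vector $N=(X+V)/\sqrt2$. Apart from the flat factor, the hypersurfaces normal to $N$ are flat with parallel shape operator. Their principal directions are $Y\pm W$ and $P\pm P'$, and their principal curvatures are $\pm1/\sqrt2$.

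By the Gauss, Codazzi and Riccati equations, the curvature in the plus case consists of the two Heisenberg tensors together with the sectional curvatures $\pm\frac12$ of the four mixed principal planes. These planes add $4\cdot4\cdot\frac14=4$ to $|R|^2$, and they cancel in the Ricci tensor. The only change in the Ricci eigenvalues is that $-1,-1$ become $-2,0$, which adds $2$ to $|\operatorname{Ric}|^2$. So $|\kappa|=1$. ∎

This completes the proof of the Main Theorem.

**3.2.6 Corollary.** *Gornet's conjecture fails in every dimension at least $15$. For every $r\ge3$ and $n\ge2$, some $r$-step nilmanifold carries $n$ pairwise nonisospectral left invariant metrics with the same marked length spectrum.*

*Proof.* Products of isoperiodic metrics are isoperiodic by (2.1.2), and heat traces multiply. For the first claim, multiply Example II by a flat torus. For the second, multiply $n-1$ copies of Example I by a fixed $r$-step nilmanifold. Use $g_+$ on $j$ copies and $g_-$ on the others, for $0\le j<n$. The volumes are equal and the scalar curvatures are distinct. ∎

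## Section 4: An Isospectrality Theorem in Arbitrary Step

Call $\exp X$ *singular* if $\mathfrak g^{(2)}\not\subset[X,\mathfrak g]$. The set $S=S(G)$ of singular elements is invariant under all automorphisms. It is empty in step at most two. It equals $Z(G)$ for a strictly nonsingular three-step group, and also for the product of such a group with $\mathbf R^n$. For the filiform groups $\mathbf R\ltimes\mathbf R^n$, of any step, it lies in $\mathbf R^n$.

**4.1 Theorem.** *If $(\Gamma_1\backslash G,g)$ and $(\Gamma_2\backslash G,g)$ have the same marked length spectrum and $\Gamma_1\cap S=\Gamma_2\cap S$, then they are isospectral.*

This rests on two statements that apply to any pair of nilmanifolds with the same marked length spectrum. In both, $\Gamma$ is a lattice in $G$, and $g_1,g_2$ are metrics with $\operatorname{Per}_{g_1}(\gamma)=\operatorname{Per}_{g_2}(\gamma)$ for all $\gamma\in\Gamma$.

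**4.2 Lemma.** *The quotient metrics of $g_1$ and $g_2$ on $\mathfrak g/\mathfrak g^{(1)}$ coincide.*

**4.3 Theorem.** $\theta(\Gamma,g_1)-\theta(\Gamma,g_2)=\theta^S(\Gamma,g_1)-\theta^S(\Gamma,g_2)$.

We deduce Theorem 4.1 first.

*Proof of Theorem 4.1.* Extend the marking to an automorphism $\Phi$ of $G$, and apply (4.2) and (4.3) to $\Gamma_1$ with the metrics $g$ and $\Phi^*g$.

By (4.2), $\Phi$ is an isometry of $\mathfrak g/\mathfrak g^{(1)}$. Each $\mathfrak g^{(j)}/\mathfrak g^{(j+1)}$ is a quotient of a tensor power of that space, so all eigenvalues of $\Phi$ have modulus one. In particular, $\Gamma_1$ and $\Gamma_2$ have the same covolume $v$.

By (4.3), it remains to show that $\theta^S(\Gamma_1,g)=\theta^S(\Gamma_2,g)$. The bounded continuous function
$$f(x)=\sum_{\gamma\in\Gamma_1\cap S}h_t(x^{-1}\gamma x)=\sum_{\gamma\in\Gamma_2\cap S}h_t(x^{-1}\gamma x)$$
is left invariant under both lattices. Since $G$ is amenable, it has a right invariant mean $M$. On continuous functions on $\Gamma_i\backslash G$, this mean is integration against the unique invariant probability measure. So $\theta^S(\Gamma_i,g)=vM(f)$ for $i=1,2$. ∎

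**4.4 Corollary.** *If $\dim Z(G)=1$, then (H3) may be omitted from Gornet's theorem.*

*Proof.* The eigenvalue argument above did not use the hypothesis on $S$. It shows that $\Phi$ acts on the center by $\pm1$, so (H3) holds. ∎

*Proof of Lemma 4.2.* Fix a metric. Let $\gamma=\exp X\in\Gamma$, and write $X=V+Y$ with $Y\in\mathfrak g^{(1)}$ and $V\perp\mathfrak g^{(1)}$. The least period of $\gamma^n$ is $\ell_n=\min_xd(x,\gamma^nx)$. Projection to the abelianization and the triangle inequality give
$$n|V|\le\ell_n\le n|V|+d\big(e,\exp(-nV)\exp(nX)\big).$$
The last element has logarithm $\sum_{j\ge1}n^jY_j$, with fixed $Y_j\in\mathfrak g^{(j)}$. Guivarc'h's estimate [Gu] states that
$$d\Big(e,\exp\sum_jU_j\Big)\le C\Big(1+\sum_j|U_j|^{1/(j+1)}\Big)\qquad\text{for }U_j\in\mathfrak g^{(j)}.$$
Hence $\ell_n/n\to|V|$. So the two quotient norms agree on a lattice of $\mathfrak g/\mathfrak g^{(1)}$, and therefore everywhere. ∎

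*Proof of Theorem 4.3.* Let $\gamma=\exp X\in\Gamma\setminus S$, and let $C$ be its conjugacy class in $G$. We must show that $\theta^C(\Gamma,g_1)=\theta^C(\Gamma,g_2)$.

The space $\mathfrak a=[X,\mathfrak g]$ lies between $\mathfrak g^{(2)}$ and $\mathfrak g^{(1)}$, so it is an ideal. The algebra $\bar{\mathfrak g}=\mathfrak g/\mathfrak a$ has step at most two, and $\bar X$ is central in it. Put $\mathfrak d=[\bar{\mathfrak g},\bar{\mathfrak g}]$.

*Step 1: $\bar g_1$ and $\bar g_2$ agree on $\mathbf R\bar X+\mathfrak d$.* Every $X'$ in the rational subspace $\mathbf RX+\mathfrak g^{(1)}$ satisfies $[X',\mathfrak g]\subset\mathfrak a$. Equality holds on an open cone containing $X$. For $X'$ in this cone, (3.1.1) identifies the periods of $\exp X'$ with those of $\exp\bar X'$.

In a group of step at most two, the largest period of a central element $\exp\zeta$ is $|\zeta|$. This is due to Eberlein [E]; see also [Gt1, Theorem 5.7]. Each rational vector of the cone has a positive multiple in $\log\Gamma$, so the two norms of $\bar X'$ agree for such vectors. The two quadratic forms therefore agree on an open set, which proves Step 1.

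*Step 2: an isometry fixing $\bar\gamma$.* Let $\phi$ be the linear map of $\bar{\mathfrak g}$ that is the identity on $\mathfrak d$, induces the identity on $\bar{\mathfrak g}/\mathfrak d$, and carries the $\bar g_1$-orthogonal complement of $\mathfrak d$ to the $\bar g_2$-orthogonal complement. As $\mathfrak d$ is central, $\phi$ is an automorphism, and its determinant is one.

By Step 1 and (4.2), $\phi$ is an isometry from $\bar g_1$ to $\bar g_2$. By Step 1, the component of $\bar X$ orthogonal to $\mathfrak d$ is the same for both metrics, so $\phi$ fixes $\bar X$. The two heat kernels of $\bar G$, taken with respect to one Haar measure, thus satisfy $\bar h^1_t(\bar\gamma)=\bar h^2_t(\bar\gamma)$.

*Step 3: the orbital integral.* By (3.1.1), $C=\gamma A$. The functional
$$\varphi\mapsto\int_{\Gamma\backslash G}\sum_{\delta\in\Gamma\cap C}\varphi(x^{-1}\delta x)\,dx$$
is a conjugation invariant Radon measure on the homogeneous space $C$. So is the translate of Haar measure on $A$, because conjugation acts unipotently. The two measures are proportional, with a factor $b$ that involves neither metric. By (2.2.4), $\theta^C(\Gamma,g_i)=b\,\bar h^i_t(\bar\gamma)$. Step 2 now finishes the proof. ∎

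## Section 5: Locally Isometric Examples

**5.1 Theorem.** *For each of (H1)–(H4), there are nonisospectral nilmanifolds with the same marked length spectrum that satisfy the other three hypotheses. For (H4), they exist in every step $r\ge4$.*

The Main Theorem settles (H1). Examples III, IV and V settle (H2), (H3) and (H4). In these examples the local heat invariants agree, so a different test is needed. For the last two we use the following.

**5.2 Lemma.** *Suppose that $(\Gamma\backslash G,g_1)$ and $(\Gamma\backslash G,g_2)$ are isospectral for every lattice $\Gamma\subset G_{\mathbf Q}$. Then for every rational ideal $\mathfrak a$, the Ricci tensors of $\bar g_1$ and $\bar g_2$ agree on the center of $\mathfrak g/\mathfrak a$.*

*Proof.* We first show that the hypothesis passes to $G/A$. By induction, we may assume that $A$ is central and one-dimensional. A lattice $\bar\Gamma\subset\bar G_{\mathbf Q}$ is the image of a lattice $\Gamma\subset G_{\mathbf Q}$: lift generators rationally and adjoin a nontrivial rational element of $A$. Let $\exp T$ generate $\Gamma\cap A$, and let $\Gamma_n$ be generated by $\Gamma$ and $\exp(T/n)$.

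Decompose $L^2(\Gamma_n\backslash G)$ under the circle $A/(\Gamma_n\cap A)$. The trivial character gives the spectrum of $\bar\Gamma\backslash\bar G$. The other characters give eigenvalues at least $(2\pi n/|T|)^2$. Letting $n\to\infty$ proves the claim. So we may assume $\mathfrak a=0$.

The volume forms of $g_1,g_2$ agree, and we use this common Haar measure. Fix $t$ and put $f=h_t^1-h_t^2$. Let $L\subset G_{\mathbf Q}$ be a lattice of $Z(G)$. By (2.2.1), choose $\Gamma$ with $\Gamma\cap Z(G)=L$. Since $\Gamma/L$ is residually finite, $\Gamma$ has a decreasing sequence of normal subgroups of finite index with intersection $L$. Apply (2.2.3) to these subgroups, divide by the index, and pass to the limit by dominated convergence. This gives
$$\sum_{z\in L}f(z)=0.$$

Letting $L$ decrease to $\{e\}$ gives $f(e)=0$. Letting it decrease to the group generated by a rational central $z\ne e$ gives $\sum_{n\ge1}f(z^n)=0$, since $f(x)=f(x^{-1})$. The same holds for all powers of $z$. By inclusion and exclusion, the sum of $f(z^n)$ over the positive $n$ prime to $N!$ vanishes. The series converges absolutely, so letting $N\to\infty$ gives $f(z)=0$. By continuity, $h_t^1=h_t^2$ on $Z(G)$.

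For central $\zeta$, the curve $\exp s\zeta$ is a geodesic. For small central $\zeta$, the Minakshisundaram–Pleijel expansion therefore gives, as $t\to0$,
$$h_t(\exp\zeta)\sim(4\pi t)^{-\dim G/2}e^{-|\zeta|^2/4t}\,u_0(\zeta),\qquad u_0(\zeta)=1+\tfrac1{12}\operatorname{Ric}(\zeta,\zeta)+O(|\zeta|^3).$$
So the norms and the Ricci tensors agree on the center. ∎

### Example III: Strict Nonsingularity

Let $(N,g_\pm)$ be Example II. By (2.2.1), there are lattices $\Gamma,\Gamma'$ in $N$ with the same central subgroup $L$ and with covolumes $v\ne v'$. Put
$$G=N\times N,\qquad g=g_+\times g_-,\qquad\Gamma_1=\Gamma\times\Gamma',\qquad\Gamma_2=\Gamma'\times\Gamma.$$
Then (H1), (H3) and (H4) hold.

**5.3 Proposition.** *The nilmanifolds $(\Gamma_1\backslash G,g)$ and $(\Gamma_2\backslash G,g)$ have the same marked length spectrum and are not isospectral.*

*Proof.* Since $g_\pm$ are isoperiodic, (2.1.2) shows that exchanging the factors is a marking.

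Let $D(t)=\sum_{z\in L}\big(h_t^-(z)-h_t^+(z)\big)$. As $S(N)=Z(N)$, Theorem 4.3 gives
$$\theta(\Gamma,g_-)=\theta(\Gamma,g_+)+vD,\qquad\theta(\Gamma',g_-)=\theta(\Gamma',g_+)+v'D.$$
Consequently
$$\theta(\Gamma_1,g)-\theta(\Gamma_2,g)=D\cdot\big(v'\theta(\Gamma,g_+)-v\,\theta(\Gamma',g_+)\big).$$
The first factor is not identically zero, by (3.2.5). The second tends to $v'-v\neq0$ as $t\to\infty$. Both are analytic, so their product is not identically zero. ∎

### Example IV: The Central Lattice

Let $\mathfrak g$ be the complexification of the algebra $\mathfrak g_{8,9}$ of Example I, regarded as a real Lie algebra. It is three-step with center $\mathbf CW$. It is strictly nonsingular, since the proof of (3.1.2) applies over $\mathbf C$.

Take the basis of (3.2.2) together with its multiples by $i$, and replace $iZ$ by $iZ-\tau W$. Let $g_\tau$ make the result orthonormal. Complex conjugation $\Phi$ is an automorphism of $G$ and an isometry from $g_-$ to $g_+$.

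**5.4 Proposition.** *For some lattice $\Gamma$, the nilmanifolds $(\Gamma\backslash G,g_+)$ and $(\Phi(\Gamma)\backslash G,g_+)$ have the same marked length spectrum and are not isospectral.*

*Proof.* The second manifold is isometric to $(\Gamma\backslash G,g_-)$.

The complexified algebras form a block family of size $8$. The complexification of the map $\iota$ in (3.2.3) exchanges $k$ with $l$, exchanges $g_+$ with $g_-$, and inverts the center. By (3.1.4) and (3.1.1), the metrics $g_\pm$ are isoperiodic.

The only brackets of orthonormal basis vectors with components along both $W$ and $iW$ are
$$[iP_j,Q_j]=[P_j,iQ_j]=(iZ-\tau W)+\tau W+c_j\,iW.$$
By (2.2.2), $\operatorname{Ric}(W,iW)=\tau\sum c_j=-\tau$. Lemma 5.2 now supplies $\Gamma$. ∎

Thus Corollary 4.4 already fails for two-dimensional centers.

### Example V: The Step

We construct a three-step algebra $\mathfrak h$ with isoperiodic metrics and a symplectic form, that is, a nondegenerate $2$-cocycle. The example is its central extension.

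**The Lie algebra.** Start from the complexification of $\mathfrak g(0,\dots,0)$ in (3.2.2), with $k+l$ blocks, where $(k,l)=(16,17)$. Let $E$ and $E'$ be the complex spans of the $P_j,Q_j$ and of the $P_j',Q_j'$. Adjoin real basis vectors $Y,F,F'$ whose only nonzero brackets are
$$[Y,X]=F',\qquad[Y,F]=iW.$$
In particular, $[Y,iX]=0$. Put
$$\mathfrak q=E\oplus\mathbf CZ\oplus\mathbf RY,\qquad\mathfrak p=\mathbf CX\oplus E'\oplus\mathbf CW\oplus\mathbf RF\oplus\mathbf RF'.$$
On $\mathfrak p$, the products of $\operatorname{ad}Y$ with $\operatorname{ad}q$, for $q\in E\oplus\mathbf CZ$, vanish in either order. So $\mathfrak p$ is a $\mathfrak q$-module.

Let $\mathfrak v\subset\mathfrak q^*$ be the annihilator of $\mathbf CZ$ in the real dual. Let $B$ be the space of real symmetric bilinear forms on $\mathfrak q/\mathbf CZ$. Let $\mathfrak q$ act on $\mathfrak m=\mathfrak q^*\oplus B\oplus B^*$ by
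$$[q,\eta]=\tfrac12\eta([\,\cdot\,,q]),\qquad[q,b]=b(\,\cdot\,,q),\qquad[q,B^*]=0,$$
for $\eta\in\mathfrak q^*$ and $b\in B$. This is an action, because it maps $\mathfrak m$ into $\mathfrak v$, it kills $\mathfrak v$, and $\mathbf CZ$ acts trivially. Define
$$\mathfrak h=\mathfrak q\ltimes(\mathfrak p\oplus\mathfrak m),$$
with $\mathfrak p\oplus\mathfrak m$ abelian. This algebra is three-step.

**The symplectic form.** Let $\beta$ be the complex alternating form on $\mathbf CX\oplus E'\oplus\mathbf CW$ whose nonzero values on basis pairs are given by $\beta(X,W)=\beta(P_j',Q_j')=1$. Let $\omega=\operatorname{Im}\beta$ on this space, and set
$$\omega(F,F')=1,\qquad\omega(q,\eta)=\eta(q),\qquad\omega(b,b^*)=b^*(b),$$
with all other pairings zero. Then $\omega$ is nondegenerate.

The cocycle identity has two nontrivial cases. First, $\omega([q,\cdot\,],\cdot\,)$ must be symmetric on $\mathfrak p$. It suffices to check this for generators $q$ of $\mathfrak q$, where it follows from
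$$\begin{gathered}\beta([P_j,X],Q_j')=\beta([P_j,Q_j'],X)=-1,\qquad\beta([Q_j,X],P_j')=\beta([Q_j,P_j'],X)=1,\\
\omega([Y,X],F)=\omega([Y,F],X)=-1.\end{gathered}$$
Second, for $\mu\in\mathfrak m$ we need
$$\omega([q_1,q_2],\mu)=\omega(q_1,[q_2,\mu])-\omega(q_2,[q_1,\mu]).$$
For $\mu=\eta\in\mathfrak q^*$, both sides equal $\eta([q_1,q_2])$. For $\mu\in B\oplus B^*$, both vanish.

**The metrics.** Let $\rho_j=1+i$ for $j\le k$, and $\rho_j=1-i$ otherwise. Give $\mathfrak m$ a fixed inner product and make it orthogonal to $\mathfrak q\oplus\mathfrak p$. On $\mathfrak q\oplus\mathfrak p$, let $g_\tau$ have the orthonormal basis consisting of $X,W,P_j',Q_j'$, their multiples by $i$, and
$$F,\quad F',\quad Z,\quad iZ-\tau W,\quad Y-Z,\quad P_j,\ \rho_jP_j,\ Q_j,\ \rho_jQ_j.$$
Let $\mathfrak a$ be the central ideal $\mathbf R\,iW\oplus\mathfrak v$.

**5.5 Lemma.** *The metrics $g_\pm$ on $H=\exp\mathfrak h$ are isoperiodic.*

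*Proof.* Let $\xi\in\mathfrak h$ have $\mathfrak q$-component $u+\zeta Z+yY$, with $u\in E$. If $W\in[\xi,\mathfrak h]$, apply (3.1.1) to $\mathbf RW$, modulo which the metrics agree. So assume $W\notin[\xi,\mathfrak h]$. Then $u=0$, since otherwise $[\xi,E']=\mathbf CW$.

*Case 1: $y=0$.* Then $\zeta=0$, since otherwise $[\xi,\mathbf CX]=\mathbf CW$. The automorphism that is $1$ on $\mathfrak q$ and $-1$ on $\mathfrak p\oplus\mathfrak m$ exchanges $g_+$ and $g_-$ and sends $\xi$ to $-\xi$. So the periods agree.

*Case 2: $y\ne0$.* Now $[\xi,F]=y\,iW$ and $[\xi,B]=\mathfrak v$. Hence $\mathfrak a\subset[\xi,\mathfrak h]$, and by (3.1.1) we may compute periods in $\mathfrak h/\mathfrak a$.

This quotient is the Riemannian product of the flat factor $\mathbf RF\oplus\mathfrak m/\mathfrak v$ and an algebra $\mathfrak k_{k,l}$. The algebras $\mathfrak k_{k,l}$ form a block family of size $8$, with
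$$\mathfrak k_0=\operatorname{span}_{\mathbf R}\{X,iX,Z,iZ,W,Y,F'\}.$$
The two kinds of block are distinguished by $\rho_j$.

The assumption $W\notin[\xi,\mathfrak h]$ restricts $\xi$ further.

- Its $\mathbf CX$-component is zero, since otherwise $[\xi,\mathbf CZ]=\mathbf CW$.
- Its $E'$-component is then zero, since otherwise $[\xi,E]+\mathfrak v$ contains $\mathbf CW$.
- The number $\zeta$ is real, since $[\xi,iX]=-2i\zeta W$ and $iW\in[\xi,\mathfrak h]$.

So the component of $\xi$ in $\mathfrak k_{k,l}$ lies in $\operatorname{span}_{\mathbf R}\{Y,Z,W,F'\}$.

Complex conjugation, extended to fix $Y$ and $F'$, fixes this span pointwise. After renumbering the blocks, it is an isometric isomorphism $(\mathfrak k_{16,17},g_+)\to(\mathfrak k_{17,16},g_-)$. The periods agree by (3.1.4) and (2.1.2). ∎

**5.6 Proposition.** *For every $r\ge4$, there are nonisospectral $r$-step nilmanifolds with the same marked length spectrum that satisfy (H1), (H2) and (H3).*

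*Proof.* Let $\mathbf R$ act on $M=\mathbf R^{r-1}$ by a nilpotent Jordan block. The algebra
$$\mathfrak h'=\big(\mathbf R\ltimes(M\oplus M^*)\big)\oplus\mathbf R$$
is $(r-1)$-step. It has a symplectic form $\omega'$ that pairs $M$ with $M^*$ and pairs the two copies of $\mathbf R$.

Let $\mathfrak g=\mathfrak h\oplus\mathfrak h'\oplus\mathbf RT$ be the central extension of $\mathfrak h\oplus\mathfrak h'$ by $\omega+\omega'$. It has rational structure constants in the evident basis. By (3.1.2), it is strictly nonsingular with center $\mathbf RT$. Since $\mathfrak g/\mathbf RT$ is $(r-1)$-step, $\mathfrak g^{(r-2)}$ contains a noncentral vector and $\mathfrak g^{(r-1)}=\mathbf RT$. Thus $\mathfrak g$ is $r$-step.

Extend $g_\pm$ orthogonally by one fixed inner product on $\mathfrak h'\oplus\mathbf RT$. Let $\Phi$ be $-1$ on $\mathfrak p$ and $1$ on the other summands. It preserves $\omega+\omega'$ and is an automorphism of $\mathfrak g$. It fixes the center and exchanges $g_+$ and $g_-$, so the central periods agree. The other periods agree by (3.1.1), (5.5) and (2.1.2). Hence $g_\pm$ are isoperiodic on $G$.

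In the rational quotient $\mathfrak h/(\mathfrak a+\mathbf RF')$ of $\mathfrak g$, both $Y$ and $W$ are central. The only brackets of orthonormal basis vectors that can have a component along $Y$ are the vectors $\zeta Z$, where in the $j$th block $\zeta$ runs over $1,\rho_j,\rho_j,\rho_j^2$. For these,
$$\langle\zeta Z,Y\rangle\langle\zeta Z,W\rangle=\tau\operatorname{Re}\zeta\,\operatorname{Im}\zeta=\tfrac\tau2\operatorname{Im}(\zeta^2).$$
By (2.2.2),
$$\operatorname{Ric}(Y,W)=\frac\tau4\sum_j\operatorname{Im}\big((1+\rho_j^2)^2\big)=\tau(k-l)=-\tau.$$
By Lemma 5.2, there is a lattice $\Gamma$ for which $(\Gamma\backslash G,g_+)$ and $(\Gamma\backslash G,g_-)$ are not isospectral. The latter is isometric to $(\Phi(\Gamma)\backslash G,g_+)$, and $\Phi(\Gamma)\cap Z(G)=\Gamma\cap Z(G)$. ∎

This completes the proof of Theorem 5.1.

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

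[CG] L. Corwin and F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part I*, Cambridge University Press, 1990.

[DG] D. DeTurck and C. S. Gordon, *Isospectral deformations II: trace formulas, metrics, and potentials*, Comm. Pure Appl. Math. 42 (1989), 1067–1095.

[E] P. Eberlein, *Geometry of 2-step nilpotent groups with a left invariant metric*, Ann. Sci. École Norm. Sup. (4) 27 (1994), 611–660.

[Gi] P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.

[GW] C. S. Gordon and E. N. Wilson, *Isospectral deformations of compact solvmanifolds*, J. Differential Geom. 19 (1984), 241–256.

[Gt1] R. Gornet, *The marked length spectrum vs. the Laplace spectrum on forms on Riemannian nilmanifolds*, Comment. Math. Helv. 71 (1996), 297–329; arXiv:math/9510207. Numbering refers to the arXiv version.

[Gt2] R. Gornet, *Continuous families of Riemannian manifolds, isospectral on functions but not on 1-forms*, J. Geom. Anal. 10 (2000), 281–298; arXiv:dg-ga/9702010.

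[GM] R. Gornet and M. B. Mast, *The length spectrum of Riemannian two-step nilmanifolds*, Ann. Sci. École Norm. Sup. (4) 33 (2000), 181–209.

[Gu] Y. Guivarc'h, *Croissance polynomiale et périodes des fonctions harmoniques*, Bull. Soc. Math. France 101 (1973), 333–379.

[W] G. Wheeler, *A simply connected nilpotent Lie group with a closed geodesic*, arXiv:2607.04678 (2026).
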